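# Exact vector Akhmediev breathers with almost all their power in one linearly stable frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vector Akhmediev breather (AB) of the Manakov system was recently found whose strongest spectral line at the peak lies in the stable gap of the modulation instability spectrum. The effect was located numerically in a narrow parameter window. We prove that it occurs on every equal-amplitude background with a gap, and that the transfer can be arbitrarily close to complete. For every $\varepsilon>0$ we construct an exact multi-AB, made only of unstable harmonics, in which one stable frequency carries more than a fraction $1-\varepsilon$ of the power of each polarization. This holds throughout an arbitrarily long time interval containing the amplitude peaks. A conservation law forces the receiving frequency toward the upper edge of the gap. We also give third-order ABs whose peak power lies almost entirely in stable harmonics, and obtain their limiting spectrum in closed form.

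---

Modulation instability (MI) amplifies weak sidebands of a continuous wave (CW) [1]. In the scalar nonlinear Schrödinger equation its nonlinear stage is described by the Akhmediev breather (AB) [2] and, when several harmonics are unstable, by multi-AB solutions [3]. Linear theory identifies the frequencies that start this evolution. It does not say where the power resides when the breather peaks.

The distinction matters in the Manakov system [4], whose gain spectrum can consist of two bands with a stable gap between them [5,6]. Its ABs have strongly asymmetric spectra [7]. Higher-order MI can jump across the gap [6], and a stable frequency can mediate the excitation of an unstable one [8]. Sun, Liu, Wang and Baronio [9] recently found a third-order AB, made of the harmonics $\omega$ and $3\omega$, whose strongest line at the peak is the stable harmonic $2\omega$. By scanning the exact solution numerically at $\omega=1$, they located the effect at relative wavenumbers $1.43\lesssim\beta<1.5$. How much power can a stable frequency receive, and on which backgrounds?

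In this Letter we prove that a single stable frequency can receive all but an arbitrarily small fraction of the power, for every $\beta$ at which the gap exists. Two operations produce the transfer. Packets of breathers from the inner band write a slow phase profile on the CW, which shifts each carrier by one harmonic. A breather at the edge of the outer band then exchanges the polarizations and moves the shifted carriers into the gap. The supporting proofs are in the Supplemental Material below.

We consider the focusing system

$$
i\partial_t\psi^{(j)}+\tfrac12\partial_x^2\psi^{(j)}+\big(|\psi^{(1)}|^2+|\psi^{(2)}|^2\big)\psi^{(j)}=0,\qquad j=1,2, \tag{1}
$$

on the background of Ref. [9], scaled to unit amplitude:

$$
\psi_0^{(j)}=e^{i[\beta_jx+(2-\beta^2/2)t]},\qquad \beta_1=-\beta_2=\beta>0 .
$$

A linear perturbation proportional to $e^{ik(x-\mu t)}$ obeys

$$
P_1P_2+P_1+P_2=0,\qquad P_j=(\mu-\beta_j)^2-k^2/4, \tag{2}
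$$

or equivalently

$$
\mu^2=\beta^2-1+\frac{k^2}{4}\pm\sqrt{1+(k^2-4)\beta^2}. \tag{3}
$$

A root with $\gamma=\operatorname{Im}\mu>0$ has gain $G=k\gamma$. A gap exists exactly when $\beta>1/\sqrt2$ [5,6], which we assume throughout. With $k_*=\sqrt{4-\beta^{-2}}$, the spectrum is as follows.

- In the inner band $0<k<k_*$ there are two growing roots, $\mu_+$ with $\operatorname{Re}\mu_+>0$ and $\mu_-=-\mu_+^*$.
- In the stable gap $k_*<k<2\beta$ all four roots are real and distinct.
- In the outer band $2\beta<k<\sqrt{4\beta^2+8}$ there is one growing root, $\mu=i\gamma$. Higher frequencies are stable.

An $M$th-order AB is specified by unstable harmonics $k_a$ of a fundamental frequency $\omega$, growing roots $\mu_a$, and nonzero complex seeds $z_a$. It has the form [5,6]

$$
\psi^{(j)}=\psi_0^{(j)}F_j(w_1,\dots,w_M),\qquad w_a=z_ae^{ik_a(x-\mu_at)}, \tag{4}
$$

with $F_j$ given in Sec. I. Put $X=\omega x$ and define

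$$
c_n^{(j)}(t)=\frac1{2\pi}\int_0^{2\pi}F_j\,e^{-inX}\,dX .
$$

For $n\ne0$ these are the amplitudes of Ref. [9], while $c_0^{(j)}$ is the pump itself. The power of each component is conserved and $F_j\to1$ as $t\to-\infty$, so $\sum_n|c_n^{(j)}|^2=1$. Thus $|c_n^{(j)}|^2$ is the fraction of the power in harmonic $n$. As in Ref. [9], a peak time is a time at which $|\psi^{(j)}|$ attains its global maximum.

Our main result is the following.

**Theorem 1.** *Let $\beta>1/\sqrt2$, $\varepsilon>0$ and $T_0>0$. There are a frequency $\omega$, an integer $m$ with $k_*<m\omega<2\beta$, a time $T\ge T_0$, and a multi-AB made only of unstable harmonics of $\omega$, such that*

$$
\boxed{\,|c_{-m}^{(1)}(t)|^2>1-\varepsilon,\qquad |c_{m}^{(2)}(t)|^2>1-\varepsilon\qquad(|t|\le T).\,} \tag{5}
$$

*Both components have their peak times in $|t|<T$.*

The stable line therefore exceeds all other lines combined, including the pump, by an arbitrarily large factor. In our construction $m\omega$ lies just below $2\beta$. This is unavoidable.

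**Theorem 2.** *For each $\beta>1/\sqrt2$ there is $c>0$ such that every multi-AB, of any order and period, satisfies*

$$
\min\big(|c_{-m}^{(1)}|^2,|c_m^{(2)}|^2\big)\le1-c\,[m\omega(2\beta-m\omega)]^2 \tag{6}
$$

*at all times and for all $0<m\omega<2\beta$.*

Together, the theorems show that $2\beta$ is the only point of the closed gap at which the transfer (5) can approach completeness.

Theorem 1 uses breathers of high order. If several stable lines may share the power, the order and fundamental frequency of Ref. [9] suffice.

**Theorem 3.** *Let $\omega=1$. There are values $\beta=(N-\eta_N)/2$, with $0<\eta_N<1/N$, and third-order ABs with frequencies $\{1,1,N\}$, whose spectra at the peak times satisfy, as $N\to\infty$,*

$$
|c^{(1)}_{-N+n}|^2,\ \ |c^{(2)}_{N+n}|^2\ \longrightarrow\ \begin{cases}3^{-|n|},&n\neq0,\\0,&n=0.\end{cases} \tag{7}
$$

*The stable harmonics carry a fraction of the power that tends to one. The pump and the unstable harmonics carry a fraction that tends to zero.*

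We now turn to the mechanism. Constant unitary rotations of $(\psi^{(1)},\psi^{(2)})$ are symmetries of Eq. (1) and are a familiar source of beating solutions [10]. The first lemma shows that a breather at the lower edge of the outer band performs such a rotation slowly, on any multi-AB already present.

**Lemma 1.** *Add to a multi-AB $F$ a breather of frequency $2\beta+\eta$, and write its variable as $w=\gamma v/\beta$. As $\eta\downarrow0$, $\gamma\to0$ and the new solution $\hat F$ satisfies*

$$
\begin{pmatrix}\hat F_1\\ \hat F_2\end{pmatrix}
=\frac1{1+|v|^2}\begin{pmatrix}1-|v|^2&-2iv^*\\-2iv&1-|v|^2\end{pmatrix}
\begin{pmatrix}F_1\\F_2\end{pmatrix}+o(1). \tag{8}
$$

*The matrix is unitary. The error is uniform in $v$ and all $w_a$, and locally uniform in $\beta$ and the eigenvalues of $F$.*

If the added breather is harmonic $N$, then at $|v|=1$ it swaps the components and translates their spectra by $\mp N$. For $\omega=1$ and $N=3$ the limit is $\beta\uparrow3/2$, the upper end of the window of Ref. [9]. There the rotation carries first sidebands to the harmonics $\mp2$.

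The second operation uses the phase shift that an AB leaves on its background [11]. We choose which breathers have already passed at each position, and thereby write a staircase approximation to a linear phase.

**Lemma 2.** *Let $0<\varepsilon<1/20$ and $T_0>0$, and put $f_1=e^{-iX}$, $f_2=e^{iX}$. There is $T\ge T_0$ such that, for every sufficiently small $\omega$, some multi-AB made of inner-band harmonics has the following properties for $j=1,2$:*

*(a) at each $|t|\le T$, $|F_j-f_j|<6\varepsilon$ outside a fraction less than $3\varepsilon$ of the period;*

*(b) $|F_j|<1.2$ for $|t|\ge T$;*

*(c) $|F_j|>1.9$ at some point.*

*Proof of Theorem 1.* Choose $N$ so large that Lemma 2 applies at $\omega_0=2\beta/N$ and $\omega_0<2\beta-k_*$. Keep the harmonic numbers and seeds of that solution, and change the fundamental frequency to $\omega=(2\beta+\eta)/N$. As $\eta\to0$, each $w_a(X,t)$ converges uniformly in the spherical metric. By property (P1) of Sec. I, $F_j$ changes by $o(1)$ uniformly in $(X,t)$.

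Harmonic $N$ now lies in the outer band. Add it with $v=e^{iNX+Gt}$, where $G=N\omega\gamma\to0$. For $|t|\le T$, Lemma 1 gives

$$
\hat F_1=-ie^{-iNX}F_2+o(1),\qquad \hat F_2=-ie^{iNX}F_1+o(1). \tag{9}
$$

Set $m=N-1$. Then $m\omega=2\beta+\eta-\omega$ lies in the gap for small $\eta$.

By (a), $\hat F_1$ and $\hat F_2$ are within $7\varepsilon$ of $-ie^{-imX}$ and $-ie^{imX}$, outside a fraction less than $3\varepsilon$ of the period. The mean of $|\hat F_j|^2$ is one, so by the Cauchy–Schwarz inequality the exceptional set contributes at most $\sqrt{3\varepsilon}$ to a Fourier coefficient. Hence

$$
|c^{(1)}_{-m}|,\ |c^{(2)}_{m}|\ \ge\ (1-3\varepsilon)(1-7\varepsilon)-\sqrt{3\varepsilon}.
$$

Since $\varepsilon$ is arbitrary, this proves Eq. (5).

For $|t|\ge T$, unitarity in Eq. (8) and (b) give $|\hat F_j|\le1.2\sqrt2+o(1)<1.8$. By (b), (c) and Eq. (9), each $|\hat F_j|$ exceeds $1.8$ at some point with $|t|<T$. Both global maxima are therefore attained in this interval. ∎

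In conclusion, zero linear gain does not prevent a frequency from receiving almost all the power of an AB. The dominance found in Ref. [9] extends to every equal-amplitude background with a stable gap, and it can be made arbitrarily strong and long-lived. The limit on the transfer comes from the conserved Floquet spectrum, through Eq. (6). Theorem 1 requires a small fundamental frequency, and we have not estimated the order needed for a given $\varepsilon$ or the sensitivity to noise. The third-order solutions of Theorem 3 are the simpler candidates for observation.

---

## Supplemental Material

### I. The multi-AB solution

Put $\chi_a=\mu_a-k_a/2$ and $\tilde\chi_a=\mu_a+k_a/2$. These $2M$ numbers lie in the upper half-plane, and we require them to be distinct. The Darboux solution of Refs. [5,6] is $\psi^{(j)}=\psi_0^{(j)}\det\mathcal G^{(j)}/\det\mathcal G^{(0)}$, where

$$
\mathcal G^{(j)}_{ab}=\sum_{p\in\{\chi_a,\tilde\chi_a\}}\ \sum_{q\in\{\chi_b,\tilde\chi_b\}}
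\frac{\varphi_p\varphi_q^*}{p-q^*}\,\frac{p-\beta_j}{q^*-\beta_j},
\qquad \varphi_p=\zeta_pe^{i(px-p^2t/2)} .
$$

The last fraction is omitted for $j=0$, and the $\zeta_p$ are arbitrary nonzero constants. This is Eq. (A1) of Ref. [6] with each eigenvalue $p$ replaced by $-p^*$.

Expand the determinants in rows and columns. Let $I$ and $J$ be the sets of rows and columns in which $\tilde\chi$ is selected, and evaluate each term by Cauchy's determinant formula. Divide by the term $I=J=\emptyset$, absorb constants into the $z_a$, and drop a constant phase in each component. The result is the Hirota form $F_j=\tau_j/\tau_0$, with

$$
\tau_j=\sum_{I,J\subset\{1,\dots,M\}}A_IA_J^*\prod_{a\in I,\,b\in J}B_{ab}\ \prod_{a\in I}r_a^{(j)}w_a\ \prod_{b\in J}\Big(\frac{w_b}{r_b^{(j)}}\Big)^{*}. \tag{S1}
$$

Here $r_a^{(0)}=1$, $r_a^{(j)}=(\tilde\chi_a-\beta_j)/(\chi_a-\beta_j)$, $A_I=\prod_{a<b;\ a,b\in I}A_{ab}$, and

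$$
A_{ab}=\frac{(\chi_a-\chi_b)(\tilde\chi_a-\tilde\chi_b)}{(\tilde\chi_a-\chi_b)(\chi_a-\tilde\chi_b)},\qquad
B_{ab}=\frac{(\tilde\chi_a-\chi_b^*)(\chi_a-\tilde\chi_b^*)}{(\chi_a-\chi_b^*)(\tilde\chi_a-\tilde\chi_b^*)}=B_{ba}^* .
$$

A single breather has $B=1+k^2/(4\gamma^2)$ and

$$
F_j=\frac{1+rw+(w/r)^*+(r/r^*)B|w|^2}{1+w+w^*+B|w|^2},\qquad r=r^{(j)}. \tag{S2}
$$

Since $i/(p-q^*)=\int_0^\infty e^{i(p-q^*)y}dy$, the coefficient matrix of $\tau_0$ is a Gram matrix of rescaled exterior products of the functions $e^{ipy}$. These products are linearly independent. Hence

$$
\tau_0\ge c\prod_a(1+|w_a|^2)\qquad\text{for some }c>0. \tag{S3}
$$

Two properties follow from Eqs. (S1) and (S3).

**(P1)** $F_j$ is continuous on the compact product of Riemann spheres $\hat{\mathbb C}^M$. If the coefficients of $\tau_0$ and $\tau_j$ converge, then $F_j$ converges uniformly on any set where the limiting $\tau_0$ obeys Eq. (S3).

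**(P2)** Setting $w_a=0$ deletes breather $a$. Setting $w_a=\infty$ also deletes it, multiplies every other $w_b$ by the nonzero constant $A_{ab}B_{ba}$, and multiplies $F_j$ by the phase $e^{i\delta_a^{(j)}}=r_a^{(j)}/r_a^{(j)*}$.

### II. Proof of Lemma 1

Label the added breather $e$. The two values of $\mu^2$ in Eq. (3) have product $(\beta^2-k^2/4)(\beta^2-k^2/4+2)$, and the larger tends to $2(2\beta^2-1)$ as $k\downarrow2\beta$. Therefore

$$
\gamma^2=\frac{\beta\eta}{2\beta^2-1}+O(\eta^2),\qquad
\chi_e=-\beta+i\gamma+O(\gamma^2),\qquad \tilde\chi_e=\beta+i\gamma+O(\gamma^2).
$$

It follows that

$$
r_e^{(1)}\sim-\frac{i\gamma}{2\beta},\quad r_e^{(2)}\sim-\frac{2i\beta}{\gamma},\quad B_{ee}\sim\frac{\beta^2}{\gamma^2},\quad
A_{ae}\to\frac{r_a^{(1)}}{r_a^{(2)}},\quad B_{ae}\to\frac{r_a^{(2)}}{r_a^{(1)}} .
$$

Insert $w_e=\gamma v/\beta$ in Eq. (S1) and sort the terms by the position of $e$.

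- Terms without $e$ give $\tau_j$.
- Terms with $e$ in both $I$ and $J$ give $|v|^2\tau_0$ for $j=0$ and $-|v|^2\tau_j$ for $j=1,2$, because $A_{ae}B_{ae}\to1$.
- Terms with $e$ only in $J$ vanish unless $j=1$. In that case $(w_e/r_e^{(1)})^*\to-2iv^*$, and the factors $B_{ae}$ and $A_{be}^*$ turn every $r^{(1)}$ into $r^{(2)}$. They give $-2iv^*\tau_2$.
- Likewise, terms with $e$ only in $I$ vanish unless $j=2$, when they give $-2iv\,\tau_1$.

The limiting denominator is $(1+|v|^2)\tau_0$, so (P1) yields Eq. (8). All coefficient limits are locally uniform in the remaining parameters. ∎

### III. Proof of Lemma 2

**Step 1: two narrow, tall breathers.** These will fix the peak times while disturbing little of the period.

As $k\to0$, $\mu_+\to\mu_0$, where $\mu_0^2=\beta^2-1+i\sqrt{4\beta^2-1}$. Put $y=\beta\sqrt{\beta^2+2}-\beta^2$, so that $1/2<y<1$. Then

$$
\gamma_0^2=\frac{1+y}2,\qquad (\beta-\operatorname{Re}\mu_0)^2\le\beta^2-(\operatorname{Re}\mu_0)^2=\frac{1-y}2,
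$$

and hence $|\mu_0-\beta|\le1$. At $w=-1/B$, Eq. (S2) gives

$$
F_j=1-\frac{4\gamma^2}{|\chi-\beta_j|^2\,r^*}.
$$

For the root $\mu_+$ and $j=1$, this tends to $1-4\gamma_0^2/|\mu_0-\beta|^2<-2$. The same holds for $\mu_-$ and $j=2$.

Let $F^{\rm p}_j(w_+,w_-)$ be the pair of breathers $\mu_\pm$ at a common frequency $k_s$. As $k_s\to0$, all its factors $A$, $B$, $r$ tend to one, so each $\tau_j\to|1+w_+|^2|1+w_-|^2$. By (P1) we can fix $k_s$ so small that both single-breather heights above exceed 2, that $\gamma>1/2$, and that

$$
|F_j^{\rm p}-1|<\varepsilon\quad\text{whenever }|1+w_+|\ge\varepsilon\text{ and }|1+w_-|\ge\varepsilon. \tag{S4}
$$

Take $z_+=1$ and $|z_-|$ small, so that the two breathers peak at well-separated times. By (P1) and (P2), $|F_j^{\rm p}|>2$ at some point, with time $t^{(j)}$, for each $j$.

**Step 2: weak breathers as phase shifters.** Near the top of the inner band, $\mu_+$ is analytic in $\sigma=\sqrt{k_*^2-k^2}$, with

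$$
\mu_+=\mu_*+\frac{i\beta\sigma}{2\mu_*}+O(\sigma^2),\qquad \mu_*=\sqrt{\beta^2-\frac1{4\beta^2}}>0 .
$$

Thus $d\gamma/dk$ and $dG/dk$ are negative there. At $\sigma=0$ we have $P_1+P_2=2(2\beta^2-1)>0$, so Eq. (2) gives $P_1P_2<0$. In particular $P_j\ne0$ and $P_1^2\ne P_2^2$.

Each $r^{(j)}$ has a finite nonzero limit, while $B\to\infty$. Equation (S2) therefore gives $|F_j|\le1+O(\gamma)$ for all $w$. The number $r^{(j)}$ is a positive multiple of $(\tilde\chi-\beta_j)(\chi^*-\beta_j)$, whose imaginary part is $-k\gamma$ and whose real part tends to $P_j$. Modulo $2\pi$, the phase shifts $\boldsymbol\delta=(\delta^{(1)},\delta^{(2)})$ of the two branches are consequently

$$
\boldsymbol\delta_+=-2k\gamma\,(P_1^{-1},P_2^{-1})+o(\gamma),\qquad
\boldsymbol\delta_-=-2k\gamma\,(P_2^{-1},P_1^{-1})+o(\gamma).
$$

Fix a frequency near $k_*$ at which these vectors are linearly independent and shorter than $\varepsilon/2$, with $\gamma<1/2$ and $\sup|F_j|<1.1$. The cone they span contains arbitrarily large squares. Hence, for some $Q$, the sums $n_+\boldsymbol\delta_++n_-\boldsymbol\delta_-$ with integers $0\le n_\pm\le Q$ are $\varepsilon$-dense in the torus $(\mathbb R/2\pi\mathbb Z)^2$.

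Choose $K=2Q$ distinct nearby frequencies $\kappa_1,\dots,\kappa_K$, with $Q$ on each branch, such that:

- the subset sums of their phase shifts $\boldsymbol\delta_g$ are $2\varepsilon$-dense;
- each breather satisfies $\sup|F_j|<1.1$ and $\gamma<1/2$;
- the ratios $G_g/G_h$ of their gains are irrational for $g\ne h$.

Their values of $\gamma$ differ from one another and from that of Step 1. So the $K+2$ breathers define a function $\mathcal F_j(W_1,\dots,W_K,W_+,W_-)$ through Eq. (S1).

Call a variable *on* if $|W|\ge e^R$ and *off* if $|W|\le e^{-R}$. By (P1) and (P2), we can fix $R$ so large that the following hold.

(i) If $W_g$ is on for $g\in S$ and off for all other $g\le K$, then $\mathcal F_j$ is within $\varepsilon$ of

$$
e^{i\sum_{g\in S}\delta_g^{(j)}}F^{\rm p}_j(\rho_+W_+,\rho_-W_-).
$$

The constants $\rho_\pm\ne0$ depend only on $S$ and equal one for $S=\emptyset$.

(ii) If every variable is on or off, except possibly one of $W_1,\dots,W_K$, then $|\mathcal F_j|<1.15$.

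**Step 3: the seeds.** Put $\ell=(R+1)/\min_gG_g$. Choose

$$
T>\max\{T_0,\ (2K+1)\ell,\ |t^{(1)}|,\ |t^{(2)}|\}
$$

so large that the variables of Step 1 satisfy $\big|\log|w_\pm|\big|\ge R+1$ for $|t|\ge T$.

Divide the $X$-circle into finitely many arcs shorter than $\varepsilon$. Assign to each arc a set $S$ such that, on that arc,

$$
\big|e^{i\sum_{g\in S}\delta_g^{(j)}}-f_j(X)\big|<3\varepsilon,\qquad j=1,2. \tag{S5}
$$

Take $S=\emptyset$ on an arc containing $X=0$. Let $d(X)$ be the distance to the nearest arc endpoint, and define the continuous functions

$$
t_g(X)=\begin{cases}-g\Lambda d(X),&g\in S,\\ +g\Lambda d(X),&g\notin S.\end{cases}
$$

Fix $\Lambda$ so large that the *good set* $\{\Lambda d>T+\ell\}$ meets every arc and omits a fraction less than $\varepsilon$ of the circle. On the good set, for $|t|\le T$, we have $t-t_g>\ell$ if $g\in S$ and $t-t_g<-\ell$ otherwise.

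For any $X$ and $|t|\ge T$, at most one $g$ has $|t-t_g|<\ell$. Indeed, two such indices would give $\Lambda d\le|t_g-t_h|<2\ell$, and then $|t|<(2K+1)\ell<T$.

By the Weierstrass theorem there are trigonometric polynomials $p_g=\sum_{|l|\le L}p_{gl}e^{ilX}$ with

$$
\big|\log|p_g(X)|+G_gt_g(X)\big|<\tfrac12 . \tag{S6}
$$

For $0\le\nu\le2L+1$, define

$$
H_{g\nu}(X)=\sum_{\substack{I\subset\{-L,\dots,L\}\\|I|=\nu}}\ \prod_{\substack{l<l'\\ l,l'\in I}}(l-l')^2\ \prod_{l\in I}p_{gl}e^{ilX}.
$$

These are the Hankel determinants familiar from Toda tau functions and from merging soliton eigenvalues. We may assume that none vanishes for real $X$. To arrange this, first perturb the coefficients so that all $p_{gl}\neq0$. Each $H_{g\nu}$ is then a nonzero Laurent polynomial in $e^{iX}$, because its lowest power comes from a single set $I$. Replacing $p_{gl}$ by $\theta^lp_{gl}$, for a suitable real $\theta$ near one, moves its finitely many zeros off the unit circle and preserves Eq. (S6).

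None of these choices depends on $\omega$. We now define the multi-AB. Let $n_g$ and $n_s$ be integers nearest to $\kappa_g/\omega$ and $k_s/\omega$. Replace weak breather $g$ by a *packet* of $2L+1$ breathers on the same branch, with frequencies $(n_g+l)\omega$ and seeds $p_{gl}$. Include the pair of Step 1 at frequency $n_s\omega$.

For small $\omega$, all frequencies lie in the inner band and all eigenvalues are distinct. Within packet $g$,

$$
A_{ll'}=\alpha_g\,\omega^2(l-l')^2\,[1+o(1)],\qquad \alpha_g=-\frac{\chi'(\chi'+1)}{\kappa_g^2}, \tag{S7}
$$

where $\chi'=d\chi/dk$ at $\kappa_g$. Since $\operatorname{Im}\chi'=d\gamma/dk\ne0$, we have $\alpha_g\ne0$. All other factors $A$, $B$, $r$ tend to the nonzero values they have in $\mathcal F_j$.

**Step 4: times bounded above.** Fix any $t_1$ and let $\omega\to0$ with $t\le t_1$. The variables $w_a$ are bounded. By Eq. (S7), terms in which $I$ or $J$ contains two members of one packet tend to zero. The other terms combine to give, uniformly,

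$$
F_j=\mathcal F_j(W_1,\dots,W_K,w_+,w_-)+o(1),\qquad W_g=\sum_lw_{gl},
$$

with $|W_g|=|p_g(X)|e^{G_gt}+o(1)$. By Eq. (S6), $W_g$ is on when $t-t_g\ge\ell$ and off when $t-t_g\le-\ell$.

For $|t|\le T$, statement (i) therefore applies on the good set. At fixed $t$, each $w_\pm$ winds around a circle centered at zero, a number of times on each arc that tends to infinity. The condition $|1+\rho_\pm w_\pm|<\varepsilon$ holds on at most a fraction $\varepsilon/2$ of such a circle. Equations (S4) and (S5) now give $|F_j-f_j|\le5\varepsilon+o(1)$ outside a fraction $2\varepsilon+o(1)$ of the period. This proves (a).

The good part of the arc with $S=\emptyset$ contains a full period of the pair. At time $t^{(j)}$ it therefore contains a point with $|F_j|>2-\varepsilon-o(1)$. This proves (c).

Finally, (ii) and Step 3 give $|F_j|\le1.15+o(1)$ whenever $|t|\ge T$ and $t\le t_1$.

**Step 5: late times.** To finish (b), it suffices to show that $\limsup|F_j|\le1.1$ along any sequence with $\omega\to0$ and $t\to+\infty$. We may pass to subsequences.

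The coefficients in Eq. (S1) are bounded above, and bounded below in modulus by a fixed power of $\omega$. Hence there is a constant $C$ such that, for $t\ge C\log(1/\omega)$, the term in which $I$ and $J$ contain all breathers dominates. In that case $|F_j|\to1$.

Suppose instead that $t\le C\log(1/\omega)$. Then $\omega t\to0$, and

$$
w_{gl}=p_{gl}e^{ilX}E_g\,[1+o(1)],\qquad E_g=e^{in_gX-i\kappa_g\mu_gt},\qquad |E_g|=e^{G_gt}.
$$

Since $|w_\pm|\to\infty$, only terms with both members of the pair in $I$ and in $J$ matter. Remove their common factor $|w_+w_-|^2$. Group the remaining terms by the numbers $\nu_g$ and $\nu_g'$ of members of packet $g$ in $I$ and in $J$. By Eq. (S7), each group equals $C^{(j)}_{\nu\nu'}D_\nu D_{\nu'}^*[1+o(1)]$, where $C^{(j)}_{\nu\nu'}$ is a nonzero constant and

$$
D_\nu=\prod_g(\alpha_g\omega^2)^{\nu_g(\nu_g-1)/2}\,H_{g\nu_g}(X)\,E_g^{\nu_g}.
$$

The error is relative because the $H_{g\nu}$ are bounded away from zero.

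Increasing $\nu_g$ by one multiplies $|D_\nu|$ by a quantity comparable to $\omega^{2\nu_g}e^{G_gt}$. Pass to a subsequence on which each of these quantities has a limit in $[0,\infty]$. A finite nonzero limit requires $\nu_g\ge1$ and

$$
t=\frac{2\nu_g}{G_g}\log\frac1\omega+O(1).
$$

The gain ratios are irrational, so this holds for at most one pair $(g,\nu_g)$. Thus either one $D_\nu$ dominates all the others, or two do, and their indices differ by one in a single packet $g$.

In the first case, $|F_j|\to1$, because $C^{(j)}_{\nu\nu}/C^{(0)}_{\nu\nu}$ is a product of phases $r/r^*$. In the second case, let $\nu$ and $\nu^+$ be the two indices and factor out $C^{(j)}_{\nu\nu}|D_\nu|^2$. The four leading groups become

$$
1+r_g^{(j)}W+(W/r_g^{(j)})^*+(r_g^{(j)}/r_g^{(j)*})B_{gg}|W|^2 .
$$

Here $W$ is $D_{\nu^+}/D_\nu$ times a product of factors $A$ and $B$ that does not depend on $j$. Up to a phase, $F_j$ therefore approaches the single weak breather (S2), whose modulus is below $1.1$. This proves (b). ∎

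### IV. Proof of Theorem 2

We combine conservation of the Floquet spectrum with the standard Gronwall bound on a growth exponent.

Write $\psi^{(1)}=u_1e^{i(bx+\phi_1)}$ and $\psi^{(2)}=u_2e^{i(-bx+\phi_2)}$, with real $b$ and $\phi_j$. After a unitary gauge change, the spatial Lax equation [5] at spectral parameter $-4i$ is

$$
Y_x=\begin{pmatrix}4&iu_1^*&iu_2^*\\ iu_1&-ib&0\\ iu_2&0&ib\end{pmatrix}Y. \tag{S8}
$$

Let $h$ be its largest exponential growth rate as $x\to+\infty$. It does not depend on $b$ or $\phi_j$. For $b=\beta$ the Lax pair is periodic in $x$, so its monodromy matrices at different times are conjugate. Letting $t\to-\infty$ shows that $h$ equals its value on the CW.

Let $\mathsf M_b$ be the matrix in Eq. (S8) for $u_1=u_2=1$. Its eigenvalues satisfy $(4-s)(s^2+b^2)=2s$. There is one root $s(b)$ in $(3,4)$, determined by

$$
s+\frac{2s}{s^2+b^2}=4 .
$$

Implicit differentiation gives $ds/d(b^2)\ge c_1>0$ for $|b|\le\beta$.

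The Hermitian part of $\mathsf M_b$ is nonnegative and its trace is 4. The other two eigenvalues therefore have real parts in $[0,1]$. By this spectral separation and compactness,

$$
\|e^{x\mathsf M_b}\|\le C_1e^{s(b)x}\qquad(x\ge0,\ |b|\le\beta),
$$

with $C_1$ depending only on $\beta$. In particular, $h=s(\beta)$.

Let the left side of Eq. (6) be $1-\Delta$. Take $b=\beta-m\omega$, and choose $\phi_j$ so that the mean of $u_j$ is nonnegative. This mean is $|c^{(1)}_{-m}|$ or $|c^{(2)}_m|$, hence at least $1-\Delta$. Since the mean of $|u_j|^2$ is one, the mean of $|u_j-1|^2$ is at most $2\Delta$.

The norm of the difference between the matrix in Eq. (S8) and $\mathsf M_b$ thus has mean at most $2\sqrt\Delta$. Duhamel's formula and Gronwall's inequality give $h\le s(b)+2C_1\sqrt\Delta$. Consequently,

$$
c_1\,m\omega(2\beta-m\omega)=c_1(\beta^2-b^2)\le s(\beta)-s(b)\le2C_1\sqrt\Delta ,
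$$

which is Eq. (6). ∎

### V. Proof of Theorem 3

Take the two inner breathers at $k=1$, with $z_\pm=\sqrt3/2$. As $\beta\to\infty$, we have $\mu_\pm=\pm\beta+i\sqrt3/2+O(1/\beta)$. Hence

$$
r_+^{(1)},\,r_-^{(2)}\to e^{-i\pi/3},\qquad B_{++},\,B_{--}\to\tfrac43,\qquad r_+^{(2)},\,r_-^{(1)},\,A_{+-},\,B_{+-}\to1 .
$$

The sums (S1) factorize in the limit. Write $w_\pm=(\sqrt3/2)e^{s+i\theta_\pm}$, so that $s=\gamma t$ and $\theta_\pm=x\mp t\operatorname{Re}\mu_+$. By (P1), $F_1$ and $F_2$ converge uniformly to $e^{-i\pi/3}\Psi(s,\theta_+)$ and $e^{-i\pi/3}\Psi(s,\theta_-)$, where

$$
\Psi(s,\theta)=\frac{\cosh s-i\sqrt3\sinh s+\sqrt3\cos\theta}{2\cosh s+\sqrt3\cos\theta}.
$$

This is the scalar AB with complete pump depletion [12]. Direct calculation gives

$$
\max_\theta|\Psi|^2=1+\frac{\sqrt3}{2\cosh s-\sqrt3},\qquad
\Psi(0,\theta)=-\sum_{n\ne0}\big(-1/\sqrt3\big)^{|n|}e^{in\theta}. \tag{S9}
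$$

Set $2\beta=N-\eta_N$ and add harmonic $N$ with $v=e^{iNx+Gt}$. By Lemma 1, we can choose $0<\eta_N<1/N$ so that both $G$ and the error in Eq. (8) are below $1/N$. Equation (9) then holds on every bounded time interval as $N\to\infty$.

By Eq. (S9), the maximum of $|\Psi|$ is $1+\sqrt3$ and is attained only at $s=0$. For large $|t|$, unitarity bounds each $|\hat F_j|$ by a number close to $\sqrt2<1+\sqrt3$. All peak times therefore tend to zero, and Eqs. (9) and (S9) give Eq. (7).

For $N\ge4$, the only unstable harmonics are $\pm1$ and $\pm N$, because $k_*<2$ and $\sqrt{4\beta^2+8}<N+1$. For each fixed $n\ne0$ and large $N$, the lines in Eq. (7) are thus stable. Their limiting powers sum to $\sum_{n\neq0}3^{-|n|}=1$, which exhausts the total. ∎
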